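\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\cA{{\mathcal A}}\def\cB{{\mathcal B}}\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}\def\cE{{\mathcal E}}\def\cI{{\mathcal I}}
\def\cM{{\mathcal M}}\def\cN{{\mathcal N}}\def\cO{{\mathcal O}}
\def\cS{{\mathcal S}}\def\cV{{\mathcal V}}\def\cW{{\mathcal W}}
\def\C{{\mathbb C}}\def\Z{{\mathbb Z}}
\def\fa{{\mathfrak a}}\def\fg{{\mathfrak g}}\def\fp{{\mathfrak p}}\def\fs{{\mathfrak s}}
\def\so{\mathfrak{so}}\def\slt{\mathfrak{sl}_2}\def\gl{\mathfrak{gl}}
\def\osp{\mathfrak{osp}}\def\spp{\mathfrak{sp}}
\def\bra{\langle}\def\ket{\rangle}
\DeclareMathOperator{\Com}{Com}
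\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\pagestyle{plain}

\title{Orthogonal commutants and a Howe duality for Odake's algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cW$ be the free field algebra of $r$ fermions and $m$ $\beta\gamma$-pairs with values in the standard module of $\so_n$, $n\geq 3$. We find minimal strong generators for $\cW^{\so_n[t]}$ whenever $n+r>2m+2$ or $m\geq n$. In the first range, this commutant is the simple affine vertex superalgebra $L_n(\osp(r|2m))$ extended by spectral flow. For the rank $3$ $bc\beta\gamma$-system, this proves a conjecture of Creutzig and Linshaw. We also show that their Howe pair, consisting of $V_{-3/2}(\slt)$ and Odake's algebra, is the vacuum term of a multiplicity-free decomposition of $\cW^{\so_3[t]}$ into irreducible modules.
\end{abstract}

\maketitle

\section{Introduction}

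If $\cA$ is a subalgebra of a vertex algebra $\cW$, the fields that commute with all of $\cA$ make up the {\it commutant} $\Com(\cA,\cW)$ \cite{FZ}, and two subalgebras which are each other's commutants form a {\it Howe pair}. When $\cA$ is generated by the currents of a Lie algebra $\fg$, the commutant is the invariant space $\cW^{\fg[t]}$. The basic examples are free field algebras built from the standard module of a classical group, where one looks for a chiral form of Howe duality \cite{H}. For the general linear, special linear and symplectic groups, Linshaw and Song obtained strong generators from the invariant theory of arc spaces \cite{LS}. Much less is known for $\so_n$. For free fermions alone the answer is part of level-rank duality \cite{KMPX,JL}. For the $\beta\gamma$-system on $m$ copies of $\C^n$, it was found by Linshaw, Schwarz and Song when $m<n/2$ \cite{LSS}. For $m\geq n/2$ some classical invariants do not lift to the vertex algebra, and this case is left open in \cite{LS}.

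The rank $3$ $bc\beta\gamma$-system, with its action of $\so_3\cong\slt$, was studied by Creutzig and Linshaw \cite{CL}. Their main theorem says that $V_{-3/2}(\slt)$ and Odake's algebra $\cO$ form a Howe pair inside $\cW^{\so_3[t]}$. They did not determine $\cW^{\so_3[t]}$ itself, but they wrote down sixteen fields and conjectured that these generate it.

We take $n\geq 3$, and let $\cW$ be generated by $r$ fermions and $m$ $\beta\gamma$-pairs with values in $\C^n$. The commutant $\cW^{\so_n[t]}$ contains an image $\cV$ of the affine vertex superalgebra of $\osp(r|2m)$ at level $n$, and for $r\geq 2$ it carries a spectral flow operator $\sigma$. Our main result (Theorems \ref{main} and \ref{strong}) is that if
$$\kappa=n+r-2m-2>0,$$
then $\cV$ is the simple algebra $L_n(\osp(r|2m))$, and
$$\cW^{\so_n[t]}=\begin{cases}\cV & r\leq 1,\\ \bigoplus_{j\in\Z}\sigma^j\cV & r=2,\\ \cV\oplus\sigma\cV & r\geq 3.\end{cases}$$
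The currents, together with certain determinants of weight $n/2$, form a minimal strong generating set. The $bc\beta\gamma$-system on $m$ copies of $\C^n$ has $r=2m$ and $\kappa=n-2$, so it is covered for every $m$ and every $n\geq 3$. The case $(n,r,m)=(3,2,1)$ is the conjecture of \cite{CL}.

We then strengthen the main theorem of \cite{CL} to a full duality (Theorem \ref{duality}):
$$\cW^{\so_3[t]}\cong\bigoplus_{a\geq 0}V_{-3/2}(a)\otimes\cM_a.$$
Here the $V_{-3/2}(a)$ are the Weyl modules, which are irreducible. The $\cM_a$ are irreducible, pairwise inequivalent $\cO$-modules with explicit characters, and $\cM_0=\cO$. We also describe the analogue of $\cO$ for every $n$. In the last section we find minimal strong generators when $m\geq n$, with no condition on $r$ or $\kappa$. The range $m<n\leq 2m+2-r$ is not treated here.

Several ideas come from earlier work. Excluding primitive vectors by their Sugawara weights is a standard technique for conformal embeddings; see \cite{AMPP}. What we add is that spectral flow bounds the highest weight, after which a single inequality excludes all such vectors. Simplicity of cosets at positive shifted level is known from \cite{ACK}, although we do not use this. The decomposition of $\cW^{\so_3[t]}$ is modelled on the dual pairs of $\widehat{\mathfrak{sl}}_2$ algebras of Bowcock, Feigin, Semikhatov and Taormina \cite{BFST}, and its proof uses the inverse Kazama-Suzuki map of \cite{FST}. The last section combines the filtration method of \cite{LSS} with a localization. A related localization argument is used by Arakawa, Dai and Song \cite{ADS}, who realize $L_n(\osp(2N|2M))$ geometrically and show that it is quasi-lisse for $M-N=n-2$ and $N\geq 3$. For those parameters $\kappa=2-n$ is negative.

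\section{Vertex algebras}

We follow the conventions of \cite{K}. Vertex algebras are allowed to be super, and subspaces are always graded by parity. For a field $u$ of weight $h$ we write $u(z)=\sum u_{(s)}z^{-s-1}=\sum u_sz^{-s-h}$. A set of fields {\it strongly generates} a vertex algebra if the iterated Wick products of these fields and their derivatives span it.

\begin{example}[Affine vertex algebras]
We write $V_k(\fg)$ for the universal affine vertex algebra of level $k$, and $L_k(\fg)$ for its simple quotient. For orthogonal and orthosymplectic algebras, levels refer to half the supertrace form of the standard module. For $\slt$ they have the usual normalization. If $k+h^\vee\neq 0$, there is a Sugawara vector $L^{\fg}$. On a vector of $\fg$-weight $\lambda$ killed by $t\fg[t]$ and by the positive root vectors, $L_0^\fg$ acts by $(\lambda,\lambda+2\rho)/2(k+h^\vee)$.

Let $V_k(a)$ be the Weyl module of $\widehat{\mathfrak{sl}}_2$ induced from the irreducible $\slt$-module of dimension $a+1$, and let $\chi_a$ be the character of the latter. Put $(q)=\prod_{i\geq 1}(1-q^i)$. Up to a power of $q$, the character of $V_k(a)$ is
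\begin{equation}\label{string}
\sum_{s\in\Z}c_{a,s}(q)\,y^s=\frac{\chi_a(y)}{(q)\prod_{i\geq 1}(1-y^2q^i)(1-y^{-2}q^i)}.
\end{equation}
\end{example}

The next lemma is known, and we include a proof for convenience.

\begin{lemma}\label{weyl}
Suppose that $1/(k+2)$ is a nonzero integer. Then every $V_k(a)$ is irreducible. Every graded $\widehat{\mathfrak{sl}}_2$-module of level $k$ which is bounded below and has finite-dimensional graded pieces is a direct sum of Weyl modules.
\end{lemma}

\begin{proof}
We use two facts about Verma modules over $\widehat{\mathfrak{sl}}_2$ at noncritical level. Their composition factors have multiplicity one \cite{M}. If $\beta$ is a positive real root and $j=\bra\Lambda+\rho,\beta^\vee\ket$ is a positive integer, then $L(\Lambda-j\beta)$ is a composition factor of $M(\Lambda)$ \cite{KK}.

Write $M_x$ for the Verma module of $\slt$-highest weight $x-1$, so that $V_k(x-1)=M_x/M_{-x}$ for $x\geq 1$. If this is reducible, it has a singular vector of weight $y-1$ at depth $(y^2-x^2)/4(k+2)>0$, where $y\geq 1$ and $y\equiv x \bmod 2$. Then $s=(y-x)/2(k+2)$ and $j=(x+y)/2$ are positive integers, and $x+s(k+2)=j$. Taking $\beta=-\alpha+s\delta$, we see that the same composition factor occurs in $M_{-x}$. It therefore occurs twice in $M_x$, which is impossible.

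Now let $M$ be as in the second claim. Its lowest piece generates a direct sum $S$ of Weyl modules. The same observation for the graded dual gives a map of $M$ onto a direct sum of Weyl modules, and this map is an isomorphism on $S$. So $S$ splits off, and we repeat the argument.
\end{proof}

\begin{example}[Free field algebras]
Fix $n\geq 3$, and let $U=\C^{r|2m}$, with $r+2m\geq 2$, carry a nondegenerate even supersymmetric form. Let $\cW$ be freely generated by fields $\psi^i_u$, $1\leq i\leq n$, which are linear in $u\in U$, have parity opposite to $u$, and satisfy
$$\psi^i_u(z)\psi^j_v(w)\sim\delta_{ij}(u,v)(z-w)^{-1}.$$
We use the conformal vector $L$ for which all generators have weight $\frac12$. We regard $\psi_u=(\psi^1_u,\dots,\psi^n_u)$ as a vector, and write $\bra\psi_u,\psi_v\ket=\sum_i:\psi^i_u\psi^i_v:$. There are $r$ vectors of fermions and $m$ pairs $\beta_a,\gamma_a$ of vectors of bosons. If $r\geq 2$, we combine two of the fermionic vectors into a $bc$-system, with $b^i(z)c^j(w)\sim\delta_{ij}(z-w)^{-1}$. The group $O_n\times O_r\times Sp_{2m}$ acts on $\cW$ by automorphisms.
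\end{example}

\begin{example}[Odake's algebra]
The algebra $\cO$ of \cite{O} contains the $N=2$ superconformal algebra $\cN$ of central charge $9$, whose generators $F,L^\cO,G,\bar G$ satisfy
\begin{equation}\label{ntwo}
\begin{gathered}
F(z)F(w)\sim 3(z-w)^{-2},\qquad G(z)G(w)\sim 0,\qquad \bar G(z)\bar G(w)\sim 0,\\
F(z)G(w)\sim G(w)(z-w)^{-1},\qquad F(z)\bar G(w)\sim-\bar G(w)(z-w)^{-1},\\
G(z)\bar G(w)\sim 3(z-w)^{-3}+F(w)(z-w)^{-2}+(L^\cO+\tfrac12\partial F)(w)(z-w)^{-1}.
\end{gathered}
\end{equation}
It is generated by $\cN$ and two further fields $X,\bar X$ of weight $\frac32$.
\end{example}

\subsection*{The commutant construction}
From now on $\fg=\so_n$ and $\fa=\osp(r|2m)$. Contracting two generators over $U$ gives currents $\Theta^\xi$, $\xi\in\fg$, of level $r-2m$. The fields $\bra\psi_u,\psi_v\ket$ commute with these and are currents for $\fa$ of level $n$. We let $\cV$ be the subalgebra they generate, and put
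$$\cI=\cW^{\fg[t]}\supset\cV.$$
The dual Coxeter numbers of $\fg$ and $\fa$ are $n-2$ and $r-2m-2$, so both shifted levels equal $\kappa=n+r-2m-2$.

Let $p=\lfloor r/2\rfloor$. We write weights of $\fa$ as $\sum_{i=1}^p\mu_i\epsilon_i+\sum_{j=1}^m\nu_j\delta_j$, where $(\epsilon_i,\epsilon_i)=1$ and $(\delta_j,\delta_j)=-1$. The fields $c^i$ and $\gamma^i_a$ have weights $\epsilon_1$ and $\delta_a$.

\section{Some general features of $\cW^{\so_n[t]}$}

We first recall why the two affine algebras are conformally embedded; compare \cite[Section 2]{LS}.

\begin{lemma}\label{conf}
If $\kappa\neq 0$, then $L=L^\fg+L^\fa$. In particular $L_0=L^\fa_0$ on $\cI$.
\end{lemma}

\begin{proof}
The parts of $L^\fg$ and $L^\fa$ of degree four in the generators are both multiples of $\sum_{i,j}(\psi^i,\psi^j)(\psi^j,\psi^i)$, where $(\ ,\ )$ is contraction over $U$. So some nontrivial combination $xL^\fg+yL^\fa$ lies in the span of the fields $:\psi^i_u\partial\psi^j_v:$. It is invariant under $O_n$, $O_r$ and $\fa$, so it equals $x'L$ for a scalar $x'$. Applying the zero modes to a current of $\fg$ and to a current of $\fa$ gives $x=x'=y$.
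\end{proof}

The group $O_n$ acts on $\cI$ through $O_n/SO_n$, so $\cI=\cI^+\oplus\cI^-$ with $\cV\subset\cI^+$. Each monomial of a vector in $\cI^-$ involves every index $i$ an odd number of times, so all weights in $\cI^-$ are at least $n/2$. Let $T$ be the subspace of $\cI^-$ of weight $n/2$. It is an $\fa$-module killed by $t\fa[t]$, and it consists of linear combinations of determinants $\det(\psi_{u_1},\dots,\psi_{u_n})$.

\begin{lemma}\label{minimal}
If a basis of $\fa$ and a basis of $T$ strongly generate $\cI$, they form a minimal strong generating set.
\end{lemma}

\begin{proof}
Consider a monomial in these fields with a derivative or with at least two factors. Its weight is at least $2$. If its weight is $n/2$, it involves only currents, and so lies in $\cI^+$. Hence no generator can be expressed through the others.
\end{proof}

For the rest of this section assume that $r\geq 2$. Let $F=\bra c,b\ket\in\cV$, and call the eigenvalue $\mu_1$ of $F_0$ the {\it charge}. The vector
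$$X=c^1_{-1/2}\cdots c^n_{-1/2}1$$
is killed by $c^i_s$ for $s\geq-\frac12$, by $b^i_s$ for $s\geq\frac32$, and by the positive modes of the other generators. Hence there is a unique invertible operator $\sigma$ on $\cW$ which commutes with the modes of the other generators and satisfies
$$\sigma 1=X,\qquad \sigma c^i_s=c^i_{s-1}\sigma,\qquad \sigma b^i_s=b^i_{s+1}\sigma.$$
Put $\bar X=\sigma^{-1}1$, and let $\tau\in O_r$ be the reflection exchanging $b$ and $c$.

\begin{lemma}\label{flow}
\begin{enumerate}
\item $\sigma$ commutes with all $\Theta^\xi_s$, so it preserves $\cI$. It permutes the $\hat\fa$-submodules of $\cI$.
\item $\sigma^j$ takes a vector of weight $h$ and charge $f$ to one of weight $h+jf+nj^2/2$ and charge $f+nj$.
\item $\tau\sigma\tau=\pm\sigma^{-1}$, and $\sigma$ anticommutes with the reflections in $O_n$.
\item A subspace preserved by all $F_s$ and by the modes of $X$ and $\bar X$ is preserved by $\sigma^{\pm1}$.
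\item The modes of fields in $U(\fa)X$ map $\sigma^j\cV$ to $\sigma^{j+1}\cV$. Those of fields in $U(\fa)\bar X$ map it to $\sigma^{j-1}\cV$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\sigma F_s\sigma^{-1}=F_s-n\delta_{s,0}$. If $K$ is any other current $\bra\psi_u,\psi_v\ket$ in a weight basis, of charge $f$, then $\sigma K_s\sigma^{-1}=K_{s-f}$. The $\Theta^\xi$ acquire no constant term because $\xi$ is traceless. This gives (1), and (2) and (3) follow from the definition of $\sigma$.

Put $E^\pm(z)=\exp(\mp\sum_{s>0}F_{\pm s}z^{\mp s}/s)$. Bosonization of the $bc$-system \cite{K} gives
\begin{equation}\label{vertex}
X(z)=\pm E^-(z)E^+(z)\,\sigma z^{F_0},\qquad \bar X(z)=\pm E^-(z)^{-1}E^+(z)^{-1}\sigma^{-1}z^{-F_0},
\end{equation}
where the signs depend only on the charge and parity of the vector acted on. This proves (4), and it proves (5) for $X$ and $\bar X$. The rest of (5) follows by taking brackets with the zero modes of currents.
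\end{proof}

\section{The case where $n+r>2m+2$}

Throughout this section $\kappa>0$. By Lemma \ref{conf}, every $\hat\fa$-submodule of $\cI$ is graded by weight. We call such a submodule {\it stable} if it is preserved by $O_r$ and, when $r\geq 2$, by $\sigma^{\pm1}$.

\begin{lemma}\label{key}
The only stable submodules of $\cI$ are $0$ and $\cI$.
\end{lemma}

\begin{proof}
Let $N\subsetneq M$ be stable, and let $Z$ be the lowest weight space of $M/N$, of weight $h$. We claim that $h=0$. Since the weight zero subspace of $\cI$ is $\C1$, it will follow that $1\in M\setminus N$. A stable submodule $M\neq 0,\cI$ would then contain $1$, by the pair $0\subset M$, and would not contain $1$, by the pair $M\subset\cI$.

The space $Z$ is a finite-dimensional $\fa$-module killed by $t\fa[t]$. Its set of $\fa$-weights is invariant under signed permutations of the $\mu_i$ and of the $\nu_j$. If $r\geq 2$, then $\sigma^{-1}$ acts bijectively on $M/N$, and it takes a vector of $Z$ of charge $\mu_1$ to weight $h-\mu_1+n/2$. By the minimality of $h$ we get $\mu_1\leq n/2$. Hence every $\fa$-weight of $Z$ has
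\begin{equation}\label{bound}
|\mu_i|\leq n/2,\qquad 1\leq i\leq p.
\end{equation}

Order $\fa$-weights lexicographically by $(\mu_1,\dots,\mu_p,\nu_1,\dots,\nu_m)$, and take the positive roots for this order. Let $\lambda$ be the largest weight of $Z$. Its coordinates are nonnegative, and a vector of weight $\lambda$ is killed by all positive root vectors. By Lemma \ref{conf},
\begin{equation*}
\begin{split}
2\kappa h=(\lambda,\lambda+2\rho)=&\sum_{i=1}^p\mu_i(\mu_i+r-2m-2i)\\
&-\sum_{j=1}^m\nu_j(\nu_j+2m+2-2j-r+2p).
\end{split}
\end{equation*}
The second sum is nonnegative, since $r-2p\leq 1$. By \eqref{bound} we have $\mu_i+r-2m-2i\leq\kappa-n/2$. On the other hand, a monomial of weight $h$ in $\cW$ has at most $2h$ factors, so $\sum_i\mu_i\leq 2h$. Therefore
$$\kappa\sum_i\mu_i\ \leq\ 2\kappa h\ \leq\ \Big(\kappa-\frac n2\Big)\sum_i\mu_i.$$
This forces $\sum_i\mu_i=0$, and then $h=0$.
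\end{proof}

\begin{thm}\label{main}
Suppose that $n+r>2m+2$. Then $\cI=\cW^{\so_n[t]}$ is simple and $\cV\cong L_n(\osp(r|2m))$. As an $\hat\fa$-module, $\cI$ has the following decomposition into irreducible summands.
\begin{enumerate}
\item If $r\leq 1$, then $\cI=\cV$.
\item If $r=2$, then $\cI=\bigoplus_{j\in\Z}\sigma^j\cV$. In this case $\cV\cong V_n(\osp(2|2m))$, and $\sigma^j\cV$ has lowest weight
$$h_j=\tfrac12n|j|+\tfrac12\kappa|j|(|j|-1).$$
\item If $r\geq 3$, then $\cI=\cV\oplus\sigma\cV$.
\end{enumerate}
\end{thm}

\begin{proof}
If $r\leq 1$, every submodule is stable, so Lemma \ref{key} gives all the claims. Let $r\geq 2$. By Lemma \ref{flow}, $\sum_j\sigma^j\cV$ is stable, so it equals $\cI$. The sum of all proper ideals of $\cI$ is graded and does not contain $1$. It is preserved by $O_r$, and by $\sigma^{\pm1}$ in view of Lemma \ref{flow}(4). Hence it is zero, and $\cI$ is simple.

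Suppose that $r=2$, so that $\kappa=n-2m$. For $m\geq 1$, Gorelik and Kac \cite{GK} proved that $V_k(\osp(2|2m))$ is reducible if and only if $(k+h^\vee)/(\alpha,\alpha)\in\mathbb Q_{\geq 0}$ for some even root $\alpha$. In our normalization every even root has $(\alpha,\alpha)<0$, and $\kappa>0$. So $V_n(\fa)$ is irreducible and equals $\cV$. For $m=0$ the same holds, since $V_n(\fa)$ is a Heisenberg algebra.

The even currents have charge $0$, and there are $2m$ odd currents of each charge $\pm1$. If we apply $\sigma^j$ to a PBW monomial, a factor $K_{-s}$ of charge $f$ contributes $s+jf$ to the weight. For $j\geq 0$, the lowest weight of $\sigma^j\cV$ is therefore
$$\tfrac12nj^2-2m\sum_{s=1}^{j-1}(j-s)=h_j,$$
and the case $j<0$ follows by applying $\tau$. An isomorphism $\sigma^i\cV\cong\sigma^j\cV$ would give $\sigma^{i-j}\cV\cong\cV$, hence $h_{i-j}=0$ and $i=j$. So the irreducible modules $\sigma^j\cV$ are pairwise inequivalent, and their sum is direct.

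Suppose that $r\geq 3$. Choose a fermionic vector $\phi=\psi_u$ orthogonal to $b$ and $c$, with $(u,u)=1$, and put $Q=\bra c,\phi\ket$ and $\bar Q=\bra b,\phi\ket$. The operators $Q_{-1}$, $2(F_0-n)$ and a multiple of $\bar Q_1$ form an $\slt$-triple, for which $1$ is a lowest weight vector of weight $-2n$. Hence $Q_{-1}^{2n}1\neq 0$. This vector has weight $2n$ and charge $2n$, so by Lemma \ref{flow}(2) it is a multiple of $\sigma^21$. Thus $\sigma^2\cV\subset\cV$, and applying $\tau$ gives $\sigma^2\cV=\cV$. Since $\cV\subset\cI^+$ and $\sigma\cV\subset\cI^-$, we obtain $\cI=\cV\oplus\sigma\cV$.

Finally, let $N$ be the unique maximal proper submodule of $\cV$. By uniqueness it is preserved by $\sigma^{\pm2}$ and $O_r$. Then $N\oplus\sigma N$ is stable and does not contain $1$, so $N=0$.
\end{proof}

\begin{thm}\label{strong}
Suppose that $n+r>2m+2$. A basis of $\fa$ and a basis of $T$ form a minimal strong generating set for $\cW^{\so_n[t]}$. Here $T=0$ if $r\leq 1$. If $r=2$, then $T=U(\fa)X\oplus U(\fa)\bar X$ has dimension $2^{2m+1}$. If $r\geq 3$, then $T=U(\fa)X$ is irreducible of highest weight $n\epsilon_1$.
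\end{thm}

\begin{proof}
By Lemma \ref{minimal} we need not check minimality. The case $r\leq 1$ is clear. If $r\geq 3$, then $\cI^-=\sigma\cV$ is irreducible and $X$ lies in its lowest weight space $T$. So $T=U(\fa)X$ is irreducible, and $\cI^-=U(t^{-1}\fa[t^{-1}])T$.

Let $r=2$, and let $T_j$ be the lowest weight space of $\sigma^j\cV$. It is an irreducible $\fa$-module, and $\sigma^j\cV=U(t^{-1}\fa[t^{-1}])T_j$. By the PBW count above, $T=T_1\oplus T_{-1}$. The space $T_1=U(\fa)X$ has dimension $2^{2m}$ and charges between $n-2m$ and $n$, and $T_{-1}=\tau T_1$.

For $j\geq 1$, let $S$ be the span of all $u_{(s)}v$ with $u\in T_1$, $v\in T_j$ and $s\in\Z$. It lies in $\sigma^{j+1}\cV$ by Lemma \ref{flow}(5), and it is nonzero by \eqref{vertex}. It is preserved by $\fa[t]$, because $t\fa[t]$ kills $T_1$ and $T_j$. So its lowest weight space is a nonzero $\fa$-module killed by $t\fa[t]$. Since $\sigma^{j+1}\cV$ is irreducible, this space is $T_{j+1}$. Comparing weights, $T_{j+1}$ is spanned by the $u_{(s)}v$ with
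$$s=h_1+h_j-h_{j+1}-1=-1-\kappa j<0.$$
By induction, every $T_j$ with $j\geq 1$ is spanned by Wick products of elements of $T_1$ and their derivatives. Applying $\tau$ covers $j\leq-1$.
\end{proof}

\begin{cor}
The conjecture of \cite[Section 4]{CL} holds. The $\so_3[t]$-invariants of the rank $3$ $bc\beta\gamma$-system have a minimal strong generating set consisting of the eight currents of $\osp(2|2)$ and the eight fields
$$C^{ccc},\ C^{\beta cc},\ C^{\gamma cc},\ G,\ \bar G,\ C^{\beta bb},\ C^{\gamma bb},\ C^{bbb}$$
defined there.
\end{cor}

\begin{proof}
Here $(n,r,m)=(3,2,1)$ and $\kappa=1$. The eight fields are linearly independent cubic invariants, so they span $T$.
\end{proof}

\section{The Odake algebra structure}

In this section $r=2$ and $m=1$, so $\cW=\cE\otimes\cS$ is the $bc\beta\gamma$-system of rank $n$, and $\kappa=n-2>0$. The symbol $\slt$ will refer to $\spp_2\subset\fa$. By \cite[Theorem 5.1]{LSS}, its currents generate $\cS^{\fg[t]}\cong V_{-n/2}(\slt)$. Following \cite{CL}, we put
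$$\cC(\so_n,\C^n)=\Com(\cS^{\fg[t]},\cW^{\fg[t]}).$$

Let $\cM_a\subset\cI$ be the space of $\widehat{\mathfrak{sl}}_2$-highest weight vectors of $\slt$-weight $a$, so that $\cM_0=\cC(\so_n,\C^n)$. Let $\cD_{a,s}$ be the subspace of $\cM_a\cap\cV$ of charge $s$. Since $\sigma$ commutes with $\widehat{\mathfrak{sl}}_2$, Theorem \ref{main} gives
\begin{equation}\label{ma}
\cM_a=\bigoplus_{j,s\in\Z}\sigma^j\cD_{a,s}.
\end{equation}

\begin{lemma}\label{char}
With $c_{a,s}$ as in \eqref{string}, we have
$$\tr_{\cD_{a,s}}q^{L_0}=q^{(s^2+a(a+2))/4}\,c_{a,s}(q).$$
\end{lemma}

\begin{proof}
Since $\cV$ is irreducible, it has a nondegenerate invariant form. So $\cV^{t\slt[t]}$ is dual to $\cV/t^{-1}\slt[t^{-1}]\cV$. By the PBW theorem its character is $\Pi/(q)$, where
$$\Pi=\prod_{i\geq 1}(1+zwq^i)(1+zw^{-1}q^i)(1+z^{-1}wq^i)(1+z^{-1}w^{-1}q^i).$$
Here $z$ records the charge and $w$ the $\slt$-weight. The trace we want is the coefficient of $z^sw^{a+1}$ in $(w-w^{-1})\Pi/(q)$. Both sides of the claim vanish unless $s\equiv a\bmod 2$, which we now assume.

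We apply the triple product identity twice, and expand the remaining denominator $(1+z^{-1}w)(1+z^{-1}w^{-1})$ in powers of $z^{-1}$. This gives
$$(q)^2(w-w^{-1})\Pi=\sum_{l\geq 0}(-z)^{-l}(w^{l+1}-w^{-l-1})\sum_{u,v\in\Z}q^{(u^2+u+v^2+v)/2}z^{u+v}w^{u-v}.$$
The terms in $z^sw^{a+1}$ have $u+v=s+l$, and either $u-v=a-l$ or $u-v=a+l+2$. Put $\Phi_d=\sum_{l\geq 0}(-1)^lq^{l(l+1)/2+ld}$, so that $q^d\Phi_d=1-\Phi_{d-1}$. The sum of these terms is $q^{(s^2+a(a+2))/4}$ times
$$q^{(s-a)/2}\Phi_{(s-a)/2}-q^{(s+a+2)/2}\Phi_{(s+a+2)/2}=\Phi_{(s+a)/2}-\Phi_{(s-a-2)/2}.$$
On the other hand, for $|q|<|x|<1$ there is the classical partial fraction expansion
$$\frac{(q)^2}{\prod_{i\geq 1}(1-xq^{i-1})(1-x^{-1}q^i)}=\sum_{l\in\Z}\frac{(-1)^lq^{l(l+1)/2}}{1-xq^l}=\sum_{d\in\Z}\Phi_dx^d.$$
Taking $x=y^2$ and $\chi_a(y)=(y^{-a}-y^{a+2})/(1-y^2)$ in \eqref{string}, we find that $(q)^3c_{a,s}=\Phi_{(s+a)/2}-\Phi_{(s-a-2)/2}$.
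\end{proof}

Combining \eqref{ma} with Lemmas \ref{char} and \ref{flow}(2), we obtain the analogue of Odake's algebra in every rank.

\begin{cor}
For all $n\geq 3$,
$$\cC(\so_n,\C^n)=\bigoplus_{j\in\Z}\sigma^j\Com\big(V_{-n/2}(\slt),V_n(\osp(2|2))\big),$$
and the trace of $z^{F_0}q^{L_0}$ on this algebra is
$$\sum_{j,s\in\Z}z^{s+nj}q^{nj^2/2+js+s^2/4}c_{0,s}(q).$$
\end{cor}

Now let $n=3$. By \cite[Section 5]{CL}, $\cM_0\cong\cO$. Under this isomorphism, $F$ is the current of Section 3, and $X,\bar X$ agree with the fields defined there up to scalars. The Virasoro field is $L^\cO=L^\fa-L^{\slt}$, so $L_0^\cO=L_0-a(a+2)/2$ on $\cM_a$.

The fields $G$ and $\bar G$ have weight $\frac32$ and charges $1$ and $-1$, so $G\in T_1$ and $\bar G\in T_{-1}$. By Lemma \ref{flow}(5), the modes of $G$ raise $j$ by one and lower $s$ by two in \eqref{ma}, and those of $\bar G$ do the opposite. Therefore
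$$\cM_a^d=\bigoplus_{s+2j=d}\sigma^j\cD_{a,s},\qquad d\equiv a\bmod 2,$$
is a module over the $N=2$ algebra $\cN$. We have $\cM_a=\bigoplus_d\cM_a^d$ and $\sigma\cM_a^d=\cM_a^{d+2}$.

\begin{lemma}\label{nirr}
The $\cN$-modules $\cM_a^d$ are irreducible and pairwise inequivalent.
\end{lemma}

\begin{proof}
Let $V_{\sqrt{-1}\Z}$ be the lattice vertex superalgebra with Heisenberg field $\varphi(z)\varphi(w)\sim-(z-w)^{-2}$. Its vertex operators $\Gamma_u$, $u\in\Z$, have weight $-u^2/2$ and $\varphi_0$-eigenvalue $-u$. As in \cite{FST}, consider the fields
$$J^+=G\otimes\Gamma_1,\qquad J^-=\pm\bar G\otimes\Gamma_{-1},\qquad J^0=-F-3\varphi,\qquad P=F+\varphi.$$
By \eqref{ntwo}, for the right choice of sign $J^\pm$ and $J^0$ are $\slt$-currents of level $-3$. They commute with the Heisenberg field $P$, which has level $2$.

For an $\cN$-submodule $N\subset\cM_a^d$, let $\Omega(N)$ be the subspace of $N\otimes V_{\sqrt{-1}\Z}$ on which $P_0=d$ and $P_l=0$ for $l>0$. It is a graded $\widehat{\mathfrak{sl}}_2$-module of level $-3$. The summand $\sigma^j\cD_{a,s}$ has charge $d+j$, so it is paired with the Fock space of $\Gamma_j$, and $J^0_0$ acts there by $-s$. Passing to $P$-vacuum vectors removes one Fock space. So a vector of weight $h$ in $\cD_{a,s}$ contributes one vector of weight
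$$h+js+\tfrac32j^2-\tfrac12j^2=h+\tfrac14(d^2-s^2)$$
to the character of $\Omega(\cM_a^d)$. The same count shows that $\Omega(N)$ is nonzero and proper whenever $N$ is.

By Lemma \ref{char}, the character of $\Omega(\cM_a^d)$ is a power of $q$ times $\sum_sc_{a,s}y^{-s}$. This is the character of $V_{-3}(a)$. By Lemma \ref{weyl}, $\Omega(\cM_a^d)\cong V_{-3}(a)$ is irreducible, and hence so is $\cM_a^d$.

The operator $L_0^\cO-F_0^2/6$ commutes with $\sigma$. For $s\equiv a\bmod 2$, its lowest eigenvalue on $\sigma^j\cD_{a,s}$ is
$$\frac{s^2}{12}-\frac{a(a+2)}4+\max\Big(0,\frac{|s|-a}2\Big).$$
On $\cM_a^d$ the minimum is attained exactly when $|s|\leq 1$, and its value determines $a$. It is attained in the charges $(3d-s)/2$, whose average $3d/2$ determines $d$.
\end{proof}

We can now complete the Howe pair of \cite{CL} to a duality.

\begin{thm}\label{duality}
Let $\cW$ be the rank $3$ $bc\beta\gamma$-system. As a module over $V_{-3/2}(\slt)\otimes\cO$,
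$$\cW^{\so_3[t]}\cong\bigoplus_{a\geq 0}V_{-3/2}(a)\otimes\cM_a.$$
The modules $V_{-3/2}(a)$ are irreducible. The $\cM_a$ are irreducible, pairwise inequivalent $\cO$-modules, with $\cM_0=\cO$ and
$$\tr_{\cM_a}z^{F_0}q^{L_0^\cO}=q^{-a(a+2)/4}\sum_{j,s\in\Z}z^{s+3j}q^{3j^2/2+js+s^2/4}c_{a,s}(q).$$
\end{thm}

\begin{proof}
Lemma \ref{weyl} with $k=-\frac32$ gives the decomposition and the irreducibility of $V_{-3/2}(a)$. The character follows from \eqref{ma} and Lemma \ref{char}. By Lemma \ref{nirr}, a nonzero $\cO$-submodule of $\cM_a$ contains some $\cM_a^d$. It is preserved by $\sigma^{\pm1}$ by Lemma \ref{flow}(4), so it contains all of them. Finally, Lemma \ref{nirr} shows that the $\cM_a$ are already inequivalent as $\cN$-modules.
\end{proof}

\section{The case where $m\geq n$}

In this section $m\geq n$, and $r$ and $\kappa$ are arbitrary. Put
$$D=\det(\gamma_1,\dots,\gamma_n),\qquad g^{ab}=\bra\gamma_a,\gamma_b\ket,\qquad \Delta=\det\big(g^{ab}_{-1}\big)_{1\leq a,b\leq n}.$$
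The modes $g^{ab}_{-1}$ commute, so $\Delta$ is a well-defined operator. The field $D$ is $\fg$-invariant, and it is killed by $t\fg[t]$ since it involves only the $\gamma$'s and has no derivatives. So $D\in T$. Let
$$\cB=\cV\oplus U(\hat\fa)D\subset\cI.$$

\begin{lemma}\label{torsion}
$\Delta$ is locally nilpotent on $\cI/\cB$.
\end{lemma}

\begin{proof}
Filter $\cW$ by giving $\gamma_1,\dots,\gamma_n$ degree $0$ and all other generators degree $1$. Every contraction lowers the degree, so $\gr\cW$ is the free supercommutative differential algebra on the generators. The action of $\fg[t]$ preserves the filtration, and induces the usual action on functions on the arc space. For $a\leq n$ and $s\geq 0$, the mode $\bra\gamma_a,\psi\ket_{-s-1}$ induces multiplication by $\partial^s\bra\gamma_a,\psi\ket/s!$.

Invert $D$ in $\gr\cW$. The components of each vector $\psi$ of degree $1$ can then be replaced, as free differential generators, by the invariants $\bra\gamma_a,\psi\ket$, $a\leq n$. Denote these invariants by $y_\alpha$. Then
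$$(\gr\cW)[D^{-1}]=\C[J_\infty GL_n]\otimes\C[\partial^sy_\alpha],$$
and $\fg[t]$ acts on the first factor only. The map $GL_n\to GL_n/SO_n$ is a principal bundle, so the induced map of arc spaces is a principal bundle for the connected group $J_\infty SO_n$. The invariants of the first factor are therefore the functions on $J_\infty(GL_n/SO_n)$. Now $\C[GL_n/SO_n]$ is generated by the $g^{ab}$ and $D^{\pm1}$, and $D^2=\det(g^{ab})$. So these invariants are generated by $D^{\pm1}$ and the $\partial^sg^{ab}$.

Let $v\in\cI$ have degree $d$ and symbol $\bar v$. It follows that for some $j$,
$$D^{2j}\bar v=P_0+P_1D,$$
where $P_0,P_1$ are polynomials in the $\partial^sg^{ab}$ and $\partial^sy_\alpha$, homogeneous of degree $d$ in the latter. Replace each variable by the corresponding mode, and apply $P_0$ to $1$ and $P_1$ to $D$. We obtain $w\in\cB$ such that $\Delta^jv-w\in\cI$ has degree less than $d$. Since $\Delta\cB\subset\cB$, the claim follows by induction on $d$.
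\end{proof}

\begin{lemma}\label{free}
$\Delta$ is not locally nilpotent on any nonzero graded quotient $N$ of the $\hat\fa$-module $\cI$.
\end{lemma}

\begin{proof}
For $a,b\leq n$, let $\fp^+$ be the span of the modes $g^{ab}_{-1}$, and $\fp^-$ the span of the modes $\bra\beta_a,\beta_b\ket_1$. They generate a Lie algebra
$$\fs=\fp^-\oplus\gl_n\oplus\fp^+\cong\spp_{2n}.$$
A vector of $\spp_{2m}$-weight $\sum\nu_j\delta_j$ has $\fs$-weight $(\nu_1+\frac n2,\dots,\nu_n+\frac n2)$.

The $\fs$-module generated by $1\in\cW$ is the ring of $O_n$-invariant polynomials in $n$ vectors of $\C^n$. It is irreducible by classical Howe duality \cite{H}, and it is free of rank one over $S(\fp^+)$. So it is the generalized Verma module induced from the character $\frac n2\tr$ of $\gl_n$, and this module is irreducible. Consequently, if a nonzero vector $w$ of any $\fs$-module is killed by $\fp^-$ and transforms under $\gl_n$ by this character, then $\Delta^jw\neq 0$ for all $j$.

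The lowest weight space of $N$ is finite-dimensional and is killed by $\fp^-$. Choose in it an $\spp_{2m}$-highest weight vector, of weight $\sum\nu_j\delta_j$. It generates a $\gl_n$-module $E_\nu\otimes\C_{\frac n2\tr}$, where $E_\nu$ is irreducible of highest weight $\nu=(\nu_1,\dots,\nu_n)$. Since $\nu_1\geq\dots\geq\nu_n\geq 0$, there is a finite-dimensional irreducible $\fs$-module $Z$ of highest weight $\nu$, and $Z^{\fp^-}\cong E_\nu^*$. Hence $N\otimes Z$ contains a vector $w$ as above.

On $N\otimes Z$, the operator $\Delta$ is the sum of $\Delta\otimes 1$ and an operator commuting with it. The latter is nilpotent, because $\fp^+$ acts nilpotently on $Z$. So if $\Delta$ were locally nilpotent on $N$, some power of it would kill $w$, which is a contradiction.
\end{proof}

Lemmas \ref{torsion} and \ref{free} show that $\cI=\cB$. Since $t\fa[t]$ kills $D$, we have $U(\hat\fa)D=U(t^{-1}\fa[t^{-1}])U(\fa)D$. Together with Lemma \ref{minimal}, this proves

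\begin{thm}\label{large}
If $m\geq n$, then $\cW^{\so_n[t]}=\cV\oplus U(\hat\fa)D$ for every $r\geq 0$. A basis of $\osp(r|2m)$ and a basis of $T=U(\fa)D$ form a minimal strong generating set.
\end{thm}

\begin{remark}
For $r=0$ this settles the problem left open in \cite{LS} for all $m\geq n$. The $\so_n[t]$-invariants of the $\beta\gamma$-system are strongly generated by the currents of $\spp_{2m}$ and by $\binom{2m}{n}-\binom{2m}{n-2}$ fields of weight $n/2$, which span the $n$th fundamental module.
\end{remark}

\begin{remark}
Theorems \ref{strong} and \ref{large} cover all parameters outside the range $m<n\leq 2m+2-r$, which is empty when $r\geq m+2$. Inside this range, the cases $r=0$ and $n\in\{2m+1,2m+2\}$ are contained in \cite{LSS}. We do not know whether the currents and $T$ suffice in the remaining cases.
\end{remark}

\end{document}
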